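\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[algoruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\IA}{\mathsf{IA}}
\newcommand{\RA}{\mathsf{RA}}
\newcommand{\mc}[1]{\mathsf{mc}(#1)}
\newcommand{\allmod}[1]{\llbracket #1\rrbracket}
\newcommand{\odds}{\mathsf{odds}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\eps}{\varepsilon}

\title{Approximate Counting in SMT without Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Model counting for logical theories, or \#SMT, includes counting the integer
solutions of a formula and measuring the volume of its real solutions.
Chistikov, Dimitrova, and Majumdar showed that both tasks can be solved
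approximately in randomized polynomial time with an SMT oracle.
We give short, self-contained proofs of their two theorems.

For integer arithmetic, we repeatedly unite the set of models with a random
translate of itself, and record how long it takes to cover one random point.
Every step halves, in expectation, the odds against covering the point.
This follows from linearity of expectation, and it replaces hash families,
variance estimates, and majority votes.
For linear real arithmetic, a count of intervals on a line shows that
sampling from a grid is enough.

\medskip\noindent
\textbf{Keywords:} \#SMT, model counting, volume computation,
approximation algorithms, random translates
\end{abstract}

\section{Introduction}

An SMT solver tells whether a formula has a model. Quantitative analyses,
such as those of probabilistic programs, need to know how many models there
are. Exact answers are $\#\mathbf P$-hard to obtain, so it is natural to ask
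how well the count can be approximated by an algorithm that calls the solver.

Chistikov, Dimitrova, and Majumdar~\cite{CDM} answered this question for two
theories. In bounded integer arithmetic, the model count can be approximated
with a multiplicative error; in bounded linear real arithmetic, with an
additive error. Both algorithms are randomized, run in polynomial time, and
allow existential quantifiers. These two theorems form their reduction from
approximate \#SMT to SMT, on which their analysis of probabilistic programs
rests.

In this paper we prove both theorems by simpler arguments. For the integers
we keep the resource bounds of~\cite{CDM}: a $(1+\eps)$-approximation for a
formula $\varphi$ takes $O(|\varphi|/\eps)$ queries of size
$O(|\varphi|^2/\eps^2)$. For the reals we need a weaker oracle.

\subsubsection*{Techniques}

The usual way to count with an oracle is to shrink the set of models by
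hashing until it disappears. We enlarge it instead. Place the set in a cyclic
group $G$ and repeat the step $A\mapsto A\cup(A+g)$ with a fresh random
$g\in G$. The size of $A$ at most doubles, and the ratio
$|G\setminus A|/|A|$ is at least halved in expectation. So a random point gets
covered after about $\log(|G|/|A|)$ steps. Whether it has been covered is a
satisfiability question, formed by adding one linear equation to the formula.
Running the process once, on a conjunction of copies of the formula, gives
both the precision and the confidence required.

Over the reals, the difficulty in~\cite{CDM} is to bound the number of grid
cubes that are cut by the faces of projected polytopes. We do not look at
faces. A projection of a convex set is convex, and so it meets a line in an
interval. Length and grid count can therefore be compared in one coordinate
at a time.

\subsubsection*{Related work}

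Approximate counting with an $\mathbf{NP}$ oracle goes back to
Sipser~\cite{Sipser}, Stockmeyer~\cite{Stockmeyer}, and Jerrum, Valiant, and
Vazirani~\cite{JVV}. Sipser's argument uses several universal hash functions
at once and asks for an element that collides under all of them. The proof
in~\cite{CDM} follows Trevisan's exposition~\cite{Trevisan}. It combines a
binary encoding of the variables, XOR hashing, the Leftover Hash Lemma, model
enumeration for small counts, and majority votes analysed by a Chernoff bound.
Word-level hashing~\cite{CMMV} removes the binary encoding.

The shortest earlier proofs that we know come from estimators for the number
of distinct elements in a stream~\cite{FM,AMS}; see Pavan et al.~\cite{PVBM}
for their translation to model counting. These proofs construct a hash family,
verify its pairwise independence, bound a variance, and apply Chebyshev's
inequality. For $\IA$ one must also express the hash function in the theory.
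In our proof the first four steps give way to one computation of an
expectation (Lemma~\ref{l:step}), and the queries are arithmetic from the
start.

Several of our ingredients are borrowed. Taking copies of the formula and
extracting a root is Stockmeyer's device, also used in~\cite{CDM}. Estimating
a size by the level at which a random test changes its answer is the idea
of~\cite{FM,AMS}; Ge et al.~\cite{GMLZ} apply it to XOR constraints.
Covering by random translates is familiar from Lautemann's
proof~\cite{Lautemann}. The step $A\mapsto A\cup(A+g)$ and its expected size
appear in the work of Erd\H{o}s and R\'enyi~\cite{ER} on random subset sums,
and in constructions of covering codes~\cite{CF}. Random subset sums are
pairwise independent (cf.~\cite{ER,IN}), so the bounds of Lemma~\ref{l:cover}
can also be reached by the second-moment method. What we have not found
elsewhere is the use of this process as a model counter, analysed through the
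halving of odds.

For the reals, \cite{CDM} extends a discretization of Dyer and
Frieze~\cite{DF} and then invokes the integer algorithm. Our
Lemma~\ref{l:grid} is instead an elementary case of Davenport's
principle~\cite{Davenport}, which compares lattice points with volume through
axis-parallel sections. Estimating the volume of a definable set by sampling
is classical (see Koiran~\cite{Koiran}), and~\cite{CDM} discusses Monte Carlo
methods as an alternative to hashing. Our point is only that sampling already
proves their second theorem.

\subsubsection*{Contributions}

\begin{enumerate}
\item We prove the theorem for integer arithmetic (Theorem~\ref{th:int})
without hashing or concentration inequalities
(subsection~\ref{s:discrete}).
\item We prove the theorem for linear real arithmetic (Theorem~\ref{th:real})
without polyhedral geometry and independently of the integer case
(subsection~\ref{s:continuous}).
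\end{enumerate}

\section{The \#SMT Problem}

We work in the setting of~\cite{CDM}. Constants are written in binary,
and $\log$ is to base~$2$.

\subsubsection*{Formulas and Model Counts}

A formula has the form $\varphi(x)=\exists u.\,\Phi(x,u)$, where $\Phi$ is
quantifier-free and $x=(x_1,\dots,x_k)$. Each free variable $x_i$ has a
nonempty bounded domain $[a_i,b_i]$, whose endpoints count towards the size
$|\varphi|$. The set of values of $x$ in these domains that satisfy $\varphi$
is denoted by $\allmod\varphi$, and its measure $\mc\varphi$ is the
\emph{model count}.

\subsubsection*{Approximate Model Counting}

A randomized algorithm approximates the model count \emph{with a
multiplicative error} if, given $\varphi$ and a rational $\eps>0$, its output
$v$ satisfies
\[
(1+\eps)^{-1}\,\mc\varphi\le v\le(1+\eps)\,\mc\varphi
\]
with probability at least $3/4$. For real variables, it approximates the count
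\emph{with an additive error} if, given $\varphi$ and a rational $\gamma>0$,
\[
|v-\mc\varphi|\le\gamma\prod_{i=1}^k(b_i-a_i)
\]
with probability at least $3/4$. Polynomial time means polynomial in
$|\varphi|+1/\eps$ or in $|\varphi|+1/\gamma$. We may assume
$\eps,\gamma\le1$.

\paragraph{Integer arithmetic.}
In the theory $\IA$, the variables are bounded integers, the atoms need not be
linear, and $\mc\varphi=|\allmod\varphi|$.

\begin{theorem}[{\cite[Theorem~1]{CDM}}]\label{th:int}
There is a polynomial-time randomized algorithm that, with an oracle for
satisfiability in $\IA$, approximates the model count of $\IA$ formulas with a
multiplicative error.
\end{theorem}

\paragraph{Linear real arithmetic.}
In the theory $\RA$, the variables are real and the atoms are strict or
non-strict linear inequalities with rational coefficients. An equation counts
as two atoms, and bounds on quantified variables count as atoms too. The set
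$\allmod\varphi$ is semilinear, hence Borel, and $\mc\varphi$ is its volume.

\begin{theorem}[{\cite[Theorem~2]{CDM}}]\label{th:real}
There is a polynomial-time randomized algorithm that, with an oracle for
satisfiability in $\RA$, approximates the model count of $\RA$ formulas with
an additive error.
\end{theorem}

\noindent
The original statement allows an oracle for the combined theory $\IA+\RA$,
which contains $\RA$.

\section{Proof Techniques}

This section contains the complete proofs of both theorems.

\subsection{Approximate discrete model counting}\label{s:discrete}

Let $G$ be a finite abelian group. For a nonempty $A\subseteq G$, the odds
against a uniformly random point lying in $A$ are
\[
\odds(A)=\frac{|G|-|A|}{|A|}=\frac{|G|}{|A|}-1.
\]

\begin{lemma}\label{l:step}
If $g\in G$ is uniformly random and $A'=A\cup(A+g)$, then
$\E\,\odds(A')\le\frac12\,\odds(A)$.
\end{lemma}

\begin{proof}
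Since $|A|\le|A'|\le2|A|$,
\[
\odds(A)-\odds(A')=\frac{|G|\,(|A'|-|A|)}{|A|\,|A'|}
\ \ge\ \frac{|G|\,(|A'|-|A|)}{2\,|A|^2}.
\]
Each of the $|G|-|A|$ points outside $A$ lies in $A+g$ with probability
$|A|/|G|$. So the right-hand side has expectation
$(|G|-|A|)/(2|A|)=\frac12\,\odds(A)$.
\end{proof}

Now take $S\subseteq G$ and independent uniformly random
$z,g_1,g_2,\ldots\in G$, and put
\[
S_0=S,\qquad S_m=S_{m-1}\cup(S_{m-1}+g_m).
\]

\begin{lemma}\label{l:cover}
If $S\ne\emptyset$ and $d=\log(|G|/|S|)$, then for every $m\ge0$,
\[
\Pr[z\in S_m]\le2^{m-d}\qquad\text{and}\qquad\Pr[z\notin S_m]\le2^{d-m}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $|S_m|\le2^m|S|$. For the second, given $S_m$,
the point $z$ lies outside it with probability
$(|G|-|S_m|)/|G|\le\odds(S_m)$. Applying Lemma~\ref{l:step} $m$ times, each
time conditioned on the earlier translations, gives
$\E\,\odds(S_m)\le2^{-m}\odds(S)\le2^{d-m}$.
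\end{proof}

Thus the first $m$ with $z\in S_m$ is close to $d$. It remains to have the
solver find this $m$.

Given $\varphi$, let $\psi(x_1,\dots,x_{qk})$ be the conjunction of $q$ copies
of $\varphi$ on disjoint sets of variables, with the existential quantifiers
moved to the front. Then $\mc\psi=\mc\varphi^q$. Number the points of the
domain of $\psi$ in mixed radix:
\begin{equation}\label{eq:code}
c(x)=\sum_{i=1}^{qk}(x_i-a_i)\,B_{i-1},\qquad
B_i=\prod_{j\le i}(b_j-a_j+1),\qquad n=\lceil\log B_{qk}\rceil .
\end{equation}
The map $c$ takes the domain injectively into $\{0,\dots,2^n-1\}$, which we
identify with $G=\mathbb Z/2^n\mathbb Z$. Put $S=c(\allmod\psi)$. The set
$S_m$ consists of the elements of $S$ plus the subset sums of $g_1,\dots,g_m$.
Hence $z\in S_m$ if and only if the $\IA$ formula
\begin{equation}\label{eq:query}
\psi(x)\ \land\ \bigl(c(x)+g_1e_1+\dots+g_me_m=z+2^nw\bigr),
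\end{equation}
with new integer variables $e_1,\dots,e_m\in[0,1]$ and $w\in[0,m]$, is
satisfiable.

\begin{algorithm}[ht]
\caption{Model counting for $\IA$ by random translates}\label{alg}
\KwIn{formula $\varphi$ in $\IA$, precision $\eps\in(0,1]$,
      error probability $\alpha\in(0,1)$}
$t:=\lceil\log(2/\alpha)\rceil$ and $q:=\lceil(2t+1)/\eps\rceil$\;
construct $\psi$ from $q$ copies of $\varphi$, and $c$ and $n$
as in~\eqref{eq:code}\;
draw $z,g_1,\dots,g_{n+t}$ independently and uniformly from
$\{0,\dots,2^n-1\}$\;
\For{$m=0,\dots,n+t$}{
  \If{formula~\eqref{eq:query} is satisfiable}
     {\Return{$\lfloor2^{(n+t+1-m)/q}\rfloor$}\;}
}
\Return{$0$}\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{th:int}]
Let $N=\mc\varphi$. We show that Algorithm~\ref{alg} returns a value in
$[N,(1+\eps)N]$ with probability at least $1-\alpha$; the theorem is the case
$\alpha=1/4$.

If $N=0$, no query is satisfiable and the output is $0$. Otherwise
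$N^q=|S|=2^{n-d}$ with $0\le d\le n$. Let $T$ be the least $m$ with
$z\in S_m$, or $\infty$ if there is none. The sets $S_m$ increase, so by
Lemma~\ref{l:cover} each of the events $T\le d-t$ and $T>\lceil d\rceil+t$ has
probability at most $2^{-t}\le\alpha/2$. Suppose neither occurs. Then
$T\le n+t$, so the loop stops at $m=T$, and $0<d+t+1-T<2t+1$. Consequently,
\[
2^{(n+t+1-T)/q}=N\cdot2^{(d+t+1-T)/q}\in[N,\,2^\eps N]\subseteq[N,\,(1+\eps)N].
\]
As $N$ is an integer, rounding down stays in this interval.

For $\alpha=1/4$ we have $t=3$, $q=\lceil7/\eps\rceil$, and
$n=O(|\varphi|/\eps)$. There are at most $n+4=O(|\varphi|/\eps)$ queries. Each
consists of $\psi$ and an equation with $O(|\varphi|/\eps)$ coefficients of
$O(|\varphi|/\eps)$ bits, so its size is $O(|\varphi|^2/\eps^2)$. The output is
the largest integer $v$ with $v^q\le2^{n+t+1-m}$, which binary search finds in
polynomial time.
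\end{proof}

\subsection{Approximate continuous model counting}\label{s:continuous}

Let $\varphi(x)=\exists u.\,\Phi(x,u)$ be a formula in $\RA$ with $\ell$
atoms. If $a_i=b_i$ for some $i$, the volume is $0$. Otherwise an affine change
of each $x_i$ turns the domain into $[0,1]^k$, and divides both the volume and
the permitted error by $\prod_i(b_i-a_i)$. So assume that the domain is
$[0,1]^k$. For an integer $s\ge1$, let $\Gamma=\{0,1/s,\dots,(s-1)/s\}$, and
let $p$ be the fraction of the points of $\Gamma^k$ that satisfy $\varphi$.

\begin{lemma}\label{l:grid}
$|p-\mc\varphi|\le k\,2^\ell/s$.
\end{lemma}

\begin{proof}
The points $(x,u)$ at which the atoms take prescribed truth values form an
intersection of half-spaces. This set is convex, and so is its projection to
$x$. Hence $\allmod\varphi$ is a union of at most $2^\ell$ convex sets, and it
meets every line in at most $2^\ell$ intervals, which we can make disjoint by
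merging. For an interval $I\subseteq[0,1]$, the fraction $|I\cap\Gamma|/s$
differs from the length of $I$ by at most $1/s$.

Let $p_i$ be the probability that $\varphi(x)$ holds when the coordinates are
independent, the first $i$ of them uniform on $\Gamma$ and the rest uniform on
$[0,1]$. Conditioning on all coordinates except the $i$th, we get
$|p_i-p_{i-1}|\le2^\ell/s$ from the previous paragraph. Finally,
$p_0=\mc\varphi$ and $p_k=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:real}]
Let $s$ be the least power of two with $s\ge k\,2^{\ell+1}/\gamma$, so that
$|p-\mc\varphi|\le\gamma/2$. Draw $r=\lceil4/\gamma^2\rceil$ independent
uniform points $y\in\Gamma^k$. For each of them, ask the oracle whether
$\Phi(y,u)$ is satisfiable, and return the fraction $v$ of positive answers.
This fraction has mean $p$ and variance at most $1/(4r)\le\gamma^2/16$. By
Chebyshev's inequality, $|v-p|\le\gamma/2$ with probability at least $3/4$,
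and then $|v-\mc\varphi|\le\gamma$. Each point has $k\log s$ bits, where
$\log s=O(\ell+\log(2k/\gamma))$, so the running time is polynomial.
\end{proof}

\begin{remark}
Sampling is uninformative when the volume is very small, a case in
which~\cite{CDM} recommends hashing. Our method handles this case as well.
Algorithm~\ref{alg} does not depend on the type of the quantified variables.
With an $\IA+\RA$ oracle it can therefore count the points
$y\in\{0,\dots,s-1\}^k$ that satisfy $\exists x.\,\varphi(x)\land(sx=y)$.
Dividing by $s^k$ gives, with probability at least $3/4$, a value between
$\mc\varphi-\gamma$ and $(1+\eps)(\mc\varphi+\gamma)$. The time is polynomial
in $|\varphi|$, $1/\eps$, and $\log(1/\gamma)$.
\end{remark}

\section{A Worked-Out Example}

In the Monty Hall program of~\cite[Section~4]{CDM}, the switching strategy
wins on the models of a formula equivalent to $x\ne1$, with $x\in\{1,2,3\}$.
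Its model count is $N=2$.

Take $\eps=0.4$ and $\alpha=0.01$. Algorithm~\ref{alg} sets $t=8$ and $q=43$,
and works in a group of order $2^{69}$, because $2^{68}<3^{43}\le2^{69}$. The
set $S$ has $2^{43}$ elements, so $d=26$. With probability at least $0.99$, the
first satisfiable query has index $T$ between $19$ and $34$. The number
$2^{(78-T)/43}$ then lies between $2.03$ and $2.59$, and the algorithm returns
the exact answer $2$ after at most $35$ queries. For comparison, the run
tabulated in~\cite{CDM} uses only $12$ copies of the formula, but makes $62$
queries for each of $14$ hash sizes.

\section{Concluding Remarks}

The reduction from approximate \#SMT to SMT follows from two elementary facts.
Adding a random translate halves the odds against a set in expectation, and a
convex set meets a line in an interval. The guarantees for value estimation of
probabilistic programs in~\cite{CDM} use the counting theorems only through
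their statements, so the algorithms given here can be substituted there.

\subsubsection*{Further directions}

\paragraph{Scalability.}
The equation in~\eqref{eq:query} is linear, so a formula of linear integer
arithmetic gives queries in the same fragment. It is, however, a subset-sum
constraint with large coefficients. We have not implemented the algorithm and
make no claim that solvers handle such constraints better than XOR constraints.

\paragraph{Theories.}
Lemmas~\ref{l:step} and~\ref{l:cover} hold in every finite abelian group. For
another theory, one may choose whichever group its solver reasons about best,
such as words under addition in the theory of bit vectors.

\end{document}
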